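\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}

\title{Fighting fish: counting by skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fighting fish are branching surfaces assembled from square cells. Duchi,
Guerrini, Rinaldi and Schaeffer solved an equation with a catalytic variable
to show that there are
\[
\frac{(2i+j-2)!\,(2j+i-2)!}{i!\,j!\,(2i-1)!\,(2j-1)!}
\]
fighting fish having $i$ left lower and $j$ right lower free edges.

We give a short, self-contained proof that uses no generating series. The stem
cells of Eu, Fu and Pan connect the strips of a fish into a spanning tree of
$K_{i,j}$ with a linear order at each vertex. Removing one cell at a time shows
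that every such tree comes from exactly one labelled fish, and the formula is
then read off the Pr\"ufer code. The same code counts fish with a marked tail.
\end{abstract}

\section{Introduction}

Fighting fish were introduced by Duchi, Guerrini, Rinaldi and Schaeffer
\cite{DGRS1} as a generalization of directed convex polyominoes that need not
fit in the plane. They are made of \emph{cells}, which are unit squares standing
on a corner. A cell has a left upper, a left lower, a right upper and a right
lower edge, and an edge is \emph{free} if nothing is glued to it. We write
$x^{\up}$ for the cell whose left lower edge is glued to the right upper edge of
the cell $x$, and $x^{\dn}$ for the cell whose left upper edge is glued to the
right lower edge of $x$. When they exist, these are the \emph{right neighbours}
of $x$.

A \emph{fighting fish} is grown from a single cell, its \emph{head}, by finitely
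many steps of three kinds. Each step adds one new cell $d$ and makes only the
gluings indicated.
\begin{itemize}
\item \emph{Upper gluing.} If $a$ is a cell and $a^{\up}$ does not exist, set
$a^{\up}=d$.
\item \emph{Lower gluing.} If $a$ is a cell and $a^{\dn}$ does not exist, set
$a^{\dn}=d$.
\item \emph{Double gluing.} If $b=a^{\up}$ and $c=a^{\dn}$ exist, but $b^{\dn}$
and $c^{\up}$ do not, set $b^{\dn}=c^{\up}=d$ (Figure~\ref{fig:double}).
\end{itemize}
Fish are counted up to isomorphism of the glued structure, so the order of the
steps is forgotten. A \emph{tail} is the right corner of a cell with no right
neighbour. We identify it with that cell.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\foreach \x/\y/\lab in {0/0/a,1/1/b,1/-1/c}{
  \draw (\x-1,\y)--(\x,\y+1)--(\x+1,\y)--(\x,\y-1)--cycle;
  \node at (\x,\y) {$\lab$};}
\draw[dashed] (2,1)--(3,0)--(2,-1);
\node at (2,0) {$d$};
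\node at (1.9,1.9) {$A$};   \node at (3,1) {$A'$};
\node at (1.9,-1.9) {$D$};  \node at (3,-1) {$D'$};
\node (A) at (7,1.3) {$A$};    \node (DD) at (10,1.3) {$D'$};
\node (D) at (7,-1.3) {$D$};   \node (AA) at (10,-1.3) {$A'$};
\draw (DD)--node[above]{$b$}(A);
\draw (A)--node[left]{$a$}(D);
\draw (D)--node[below]{$c$}(AA);
\draw[->] (11.3,0)--(12.7,0);
\node (A2) at (14,1.3) {$A$};  \node (DD2) at (17,1.3) {$D'$};
\node (D2) at (14,-1.3) {$D$}; \node (AA2) at (17,-1.3) {$A'$};
\draw (A2)--node[above]{$b$}(DD2);
\draw (DD2)--node[right]{$d$}(AA2);
\draw (AA2)--node[below]{$c$}(D2);
\end{tikzpicture}
\caption{A double gluing, the four strips involved, and the effect on the
skeleton.}
\label{fig:double}
\end{figure}

In \cite{DGRS1} fish were counted by their total number of lower free edges. The
main result of the sequel \cite{DGRS2} separates left edges from right ones:

\begin{thm}[{\cite[Theorem 2]{DGRS2}}]\label{thm:count}
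For $i,j\geq1$, there are exactly
\begin{equation}\label{eq:count}
\frac{(2i+j-2)!\,(2j+i-2)!}{i!\,j!\,(2i-1)!\,(2j-1)!}
\end{equation}
fighting fish with $i$ left lower free edges and $j$ right lower free edges.
\end{thm}

The original proof uses a decomposition with six cases, the method of
Bousquet-M\'elou and Jehanne \cite{BMJ} for the resulting functional equation,
and bivariate Lagrange inversion.

The purpose of this note is an elementary proof. In Section~\ref{sec:skeleton}
we attach to each fish a bipartite tree, its \emph{skeleton}, and show that this
is a bijection. The only operations performed on fish are the three gluings and
their inverses. In Section~\ref{sec:formula} we count the trees. Each of the
factors $(2i+j-2)!/(2i-1)!$ and $(2j+i-2)!/(2j-1)!$ comes from one half of a
Pr\"ufer code, and $i!\,j!$ is the number of labellings. In
Section~\ref{sec:tails} the same count gives a second formula of \cite{DGRS2}:

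\begin{thm}[{\cite[Theorem 3]{DGRS2}}]\label{thm:tails}
There are exactly
\begin{equation}\label{eq:tails}
\frac{2i+2j-3}{(2i-1)(2j-1)}\binom{2i+j-3}{j-1}\binom{2j+i-3}{i-1}
\end{equation}
ways to choose a fish counted in Theorem~\ref{thm:count} and mark one of its
tails.
\end{thm}

Several other routes to Theorem~\ref{thm:count} are now known. Fang \cite{Fang}
gave a bijection with two-stack sortable permutations, and Duchi and Henriet
\cite{DH} gave one with non-separable planar maps. These transfer the problem to
earlier enumerations, such as that of Brown and Tutte \cite{BT}. Duchi and
Schaeffer \cite{DS} treat catalytic equations of order one bijectively. The work
closest to ours is that of Eu, Fu and Pan \cite{EFP}, who introduced stem cells,
organized them into a tree, and obtained bijections between marked fish and
ternary trees. Our skeleton is their tree in another form, so the underlying
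correspondence is theirs. What we add is the short proof that it is bijective,
and the direct count. Section~\ref{sec:ternary} compares the two arguments. No
result of these papers is used below.

\section{A cell-by-cell decomposition}\label{sec:skeleton}

An \emph{ascending strip} of a fish is a maximal sequence
$x,x^{\up},x^{\up\up},\dots$ of cells, and a \emph{descending strip} is a maximal
sequence $x,x^{\dn},x^{\dn\dn},\dots$ Since right neighbours of a cell are
created after it, strips never close up, and each cell lies in one strip of each
kind. The left lower free edges belong to the first cells of the ascending
strips, and the right lower free edges to the last cells of the descending
strips. Theorem~\ref{thm:count} thus counts fish with $i$ ascending and $j$
descending strips.

Let $I$ and $J$ be disjoint sets of sizes $i$ and $j$. A fish is \emph{labelled}
by $(I,J)$ if its ascending strips are named bijectively by $I$ and its
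descending strips by $J$. An automorphism of a fish fixes the head, which is the
only cell with two free left edges, and hence fixes every cell. So each fish has
$i!\,j!$ distinct labellings.

Call a cell $x$ \emph{inner} if $x^{\up\dn}$ and $x^{\dn\up}$ exist and are equal.
Following \cite{EFP}, call the other cells \emph{stem cells}. Two facts are
immediate.
\begin{itemize}
\item[(F1)] The last cell of a strip is a stem cell, since it lacks a right
neighbour.
\item[(F2)] If a cell $y$ is last in one of its strips, then the cell $x$ just
before it in its other strip, if there is one, is a stem cell. For instance, if
$y=x^{\up}$ and $y^{\dn}$ does not exist, then $x^{\up\dn}$ does not exist.
\end{itemize}

To avoid confusion with edges of cells, we call edges of graphs \emph{links}. The
\emph{skeleton} $S(F)$ of a fish $F$ is the graph whose vertices are the strips
of $F$, and in which each stem cell is a link between its two strips. At each
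vertex, the links are listed in their order along the strip.

A \emph{tree on $(I,J)$} is a tree with vertex set $I\cup J$ in which every link
joins $I$ to $J$. A \emph{fishbone} is such a tree together with a linear order
on the links at each vertex. A link is \emph{terminal} if it comes last at both
of its ends. By (F1), the terminal links of $S(F)$ are exactly the tails of $F$.

\begin{thm}\label{thm:skeleton}
The map $F\mapsto S(F)$ is a bijection from the fighting fish labelled by $(I,J)$
to the fishbones on $(I,J)$.
\end{thm}

The proof compares the removal of a tail with the following operation on
fishbones. Let $T$ be a fishbone with at least two links, and let $d=A'D'$ be a
terminal link, with $A'\in I$ and $D'\in J$. The \emph{reduction} $T_d$ is defined
as follows.
\begin{itemize}
\item[(R1)] If one of $A'$ and $D'$ is a leaf, delete that leaf and $d$.
\item[(R2)] Otherwise let $b=AD'$ be the link just before $d$ at $D'$, and let
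$c=A'D$ be the link just before $d$ at $A'$. Delete $d$ and insert a link $a=AD$,
placed just before $b$ at $A$ and just before $c$ at $D$.
\end{itemize}
In case (R2), four lists change:
\[
\begin{array}{c|cccc}
 & A & D & A' & D'\\ \hline
T   & \cdots b\cdots    & \cdots c\cdots    & \cdots c\,d & \cdots b\,d\\
T_d & \cdots a\,b\cdots & \cdots a\,c\cdots & \cdots c    & \cdots b
\end{array}
\]
Deleting the middle link of a path with three links, and then joining the two
ends of that path, turns a tree into a tree. Hence $T_d$ is a fishbone.

\begin{lem}\label{lem:grow}
The skeleton of a fish is a fishbone. If $F$ is obtained from a fish $F'$ by
adding a cell $d$, then $S(F)$ is obtained from $S(F')$ by appending the link $d$
to the list of each strip that $d$ extends, and
\begin{itemize}
\item[(i)] for an upper or lower gluing, creating a new leaf as the other end of
$d$;
\item[(ii)] for a double gluing on $a,b,c$, deleting the link $a$.
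\end{itemize}
In both cases $S(F)_d=S(F')$.
\end{lem}

\begin{proof}
The skeleton of a single cell is a single link. By induction, assume that $S(F')$
is a fishbone. The new cell $d$ is a stem cell and is last in both of its strips.
Inner cells remain inner. Since $d$ has no right neighbour, an old cell $x$ can
become inner only if $x^{\up\dn}=x^{\dn\up}=d$.

For an upper or lower gluing this is impossible, as $d$ has a free left edge. The
cell $d$ extends one strip and forms a new strip by itself. This gives (i), so
$S(F)$ is a fishbone, and (R1) undoes the change.

For a double gluing it happens exactly for $x=a$. In $F'$ the cells $a,b,c$ are
stem cells, because $b^{\dn}$ and $c^{\up}$ do not exist. This gives (ii). In the
tree $S(F')$ the links $b,a,c$ form a path whose ends are the two strips extended
by $d$ (Figure~\ref{fig:double}), so $S(F)$ is again a tree. Moreover $a$ came
just before $b$ in its ascending strip and just before $c$ in its descending
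strip, while $d$ comes just after $b$ and $c$ in its two strips. So (R2) undoes
the change.
\end{proof}

\begin{lem}\label{lem:fibre}
Let $d$ be a terminal link of a fishbone $T$ with at least two links. Then $T$ and
$T_d$ are the skeletons of equally many labelled fish.
\end{lem}

\begin{proof}
Suppose that $S(F)=T$. Then the cell $d$ is a tail, and it is not the head, since
$F$ has other cells. Consider any sequence of steps growing $F$. Every old cell
involved in a step has a right neighbour after that step, so no step after the
creation of $d$ involves $d$. That creation can therefore be postponed to the end.
Thus $F-d$ is a fish, and $S(F-d)=T_d$ by Lemma~\ref{lem:grow}. The map
$F\mapsto F-d$ is injective, because $T$ names the two strips in which $d$ must be
put back as the last cell.

To see that it is surjective, suppose that $S(F')=T_d$. In case (R1), say that the
deleted leaf is $D'$, the other case being symmetric. Perform an upper gluing on
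the last cell of $A'$, and name the new strip $D'$. In case (R2), the links
$a,b,c$ of $T_d$ are stem cells of $F'$. As $b$ is the last link at $D'$, it is the
last cell of $D'$ by (F1). By (F2), the cell just before $b$ in $A$ is a stem
cell, so it is $a$. Hence $b=a^{\up}$, and $b^{\dn}$ does not exist. Symmetrically
$c=a^{\dn}$, and $c^{\up}$ does not exist. So we can perform a double gluing on
$a,b,c$. In both cases Lemma~\ref{lem:grow} shows that the resulting fish $F$ has
skeleton $T$, and $F-d=F'$.
\end{proof}

\begin{lem}\label{lem:stop}
Every fishbone can be brought to a single link by successive reductions.
\end{lem}

\begin{proof}
Call a vertex of $J$ \emph{exposed} if each of its links comes last at its end in
$I$. Such a vertex exists. Indeed, start anywhere in $J$. While the current vertex
is not exposed, leave it by a link that is not last at its end in $I$, and return
to $J$ by the last link at that end. This walk never uses the same link twice in a
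row, so in a finite tree it must stop.

Suppose that there are at least two links, and let $D'$ be exposed. Its last link
$d$ is terminal, so we may reduce at $d$. In case (R2), the vertex $D'$ loses a
link and remains exposed: the only vertices of $I$ whose lists change are $A'$,
which is no longer adjacent to $D'$, and $A$, whose last link is still $b$.
Continuing at $D'$, we must therefore reach case (R1), which deletes a vertex. The
lemma follows by induction on the number of vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Skeletons are fishbones by Lemma~\ref{lem:grow}. A single link is the skeleton of
exactly one labelled fish, the single cell, since the first step of any growth
creates a third strip. By Lemmas~\ref{lem:fibre} and~\ref{lem:stop}, every
fishbone is then the skeleton of exactly one labelled fish.
\end{proof}

\section{Enumerative consequences}

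\subsection{The product formula}\label{sec:formula}

We use the bipartite form of Pr\"ufer's code \cite{Prufer}; see \cite{Moon} for
this classical subject. Fix a total order on $I\cup J$. Given a tree on $(I,J)$,
delete its smallest leaf and record the neighbour of that leaf, and repeat until
one link remains. The recorded vertices of $I$ form a word $p$, and those of $J$
form a word $q$.

\begin{pro}\label{pro:code}
The code $(p,q)$ is a bijection from the trees on $(I,J)$ to
$I^{j-1}\times J^{i-1}$. Each vertex $v$ occurs $\deg(v)-1$ times in the code.
\end{pro}

For completeness, the usual proof is recalled in Appendix~\ref{app:code}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A tree underlies $\prod_v\deg(v)!$ fishbones. In terms of its code this number is
$w(p)\,w(q)$, where
\[
w(p)=\prod_{A\in I}(1+|p|_A)!,
\]
$|p|_A$ is the number of occurrences of $A$ in $p$, and $w(q)$ is defined in the
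same way over $J$. As in P\'olya's urn, appending the letter $A$ to a word $p$ of
length $k$ multiplies its weight by $2+|p|_A$, and these factors add up to $2i+k$.
Therefore
\[
\sum_{p\in I^{j-1}}w(p)=2i\,(2i+1)\cdots(2i+j-2)=\frac{(2i+j-2)!}{(2i-1)!},
\]
and symmetrically for $q$. By Theorem~\ref{thm:skeleton} and
Proposition~\ref{pro:code}, the number of fish labelled by $(I,J)$ is
\[
\frac{(2i+j-2)!}{(2i-1)!}\cdot\frac{(2j+i-2)!}{(2j-1)!}.
\]
Dividing by $i!\,j!$ gives \eqref{eq:count}.
\end{proof}

\subsection{Fish with a marked tail}\label{sec:tails}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
If $i=1$ or $j=1$, the only fish is a single strip. It has one tail, and
\eqref{eq:tails} equals $1$. Assume now that $i,j\geq2$. Fix $u\in I$ and $v\in J$,
and let $N$ be the number of fishbones in which $uv$ is a terminal link. By
Theorem~\ref{thm:skeleton}, the number we want is $ijN/(i!\,j!)$.

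Order the vertices so that $v$ is the largest and $u$ the second largest. We claim
that a tree contains the link $uv$ if and only if $p$ ends with $u$ or $q$ ends
with $v$. Indeed, the deletions first prune the tree down to the path from $u$ to
$v$. If this path is a single link, the last vertex recorded is $u$ or $v$.
Otherwise the path is then shortened from the end $u$, and its internal vertices
are recorded one after the other. These include vertices of both $I$ and $J$, so
neither word ends with $u$ or $v$.

A tree containing $uv$ can be ordered in $w^*(p)\,w^*(q)$ ways that make $uv$
terminal, where $w^*(p)=w(p)/(1+|p|_u)$ and $w^*(q)=w(q)/(1+|q|_v)$. Appending $u$
to $p$ now multiplies its weight by $1+|p|_u$, and the other factors are as before.
Hence
\[
\sum_{p\in I^{j-1}}w^*(p)=(2i-1)(2i)\cdots(2i+j-3)=\frac{(2i+j-3)!}{(2i-2)!}.
\]
The words starting with $u$ contribute a fraction $1/(2i-1)$ of this sum. So do the
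words ending with $u$, because $w^*$ does not depend on the order of the letters.
The same holds for $q$, with $i$ and $j$ exchanged, and thus
\[
N=\frac{(2i+j-3)!}{(2i-2)!}\cdot\frac{(2j+i-3)!}{(2j-2)!}
\left(1-\frac{2i-2}{2i-1}\cdot\frac{2j-2}{2j-1}\right).
\]
The last factor equals $(2i+2j-3)/((2i-1)(2j-1))$, and dividing by
$(i-1)!\,(j-1)!$ gives \eqref{eq:tails}.
\end{proof}

\section{Skeletons and ternary trees}\label{sec:ternary}

Join two links of $S(F)$ whenever they are consecutive at some vertex. The result
is the tree on the stem cells of $F$ defined in \cite[Section 2]{EFP}. A link has
four possible neighbours in this tree, one before it and one after it at each end.
An unlabelled fishbone with a marked link therefore amounts to four ternary trees,
and Theorem~\ref{thm:skeleton} is an unmarked form of the bijection in
\cite[Theorem 1.1]{EFP}.

The two proofs differ in how a fish is recovered from its tree. In \cite{EFP} the
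tree is rooted and the fish is built one node at a time. For two of the four
directions, a new node requires the insertion of a whole strip of cells into the
fish, and one must verify that the result is a fish with the right stem cells. The
effect of a double gluing on the tree is also observed there, where it serves to
prove connectedness. Here that local move is reversed and carries the entire
proof. No root, strip insertion or argument about holes is needed, and the one
global point is the termination statement of Lemma~\ref{lem:stop}. Taking the
strips as vertices also makes $i$ and $j$ the sizes of the two colour classes, so
no refined enumeration of ternary trees is required.

We have not tracked the length of the fin, and we make no claim about the results
of \cite{DGRS2} that involve it.

\appendix
\section{Proof of Proposition~\ref{pro:code}}\label{app:code}

All but one of the vertices of $J$ are deleted, and each contributes a letter to
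$p$. So $p\in I^{j-1}$, and likewise $q\in J^{i-1}$. A vertex $v$ is recorded once
for each link it loses on the way to becoming a leaf, that is, $\deg(v)-1$ times.

We show by induction on $i+j$ that each pair $(p,q)$ is the code of exactly one
tree. The case $i+j=2$ is trivial, so let $i+j>2$. The two words have $i+j-2$
letters in all, so some vertex occurs in neither. Let $\ell$ be the smallest such
vertex, and assume by symmetry that $\ell\in J$. Then $j\geq2$, for otherwise $q$
would be a non-empty word in the single letter $\ell$. Write $p=Ap'$ with $A\in I$.

A tree with code $(p,q)$ has $\ell$ as its smallest leaf. It therefore arises by
attaching $\ell$ to $A$ in a tree on $(I,J\setminus\{\ell\})$ with code $(p',q)$,
and by induction there is exactly one such smaller tree. Conversely, after $\ell$
is attached to $A$ in that tree, the degree of each vertex is one more than its
number of occurrences in $(p,q)$. So $\ell$ is the smallest leaf, and the code is
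$(p,q)$. \qed

\end{document}
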